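# A short proof of the classification of ergodic conformal densities on nilpotent covers of Anosov groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma<\mathrm{SL}(d,\mathbb R)$ be Borel–Anosov and let $\Gamma_0\lhd\Gamma$ have nilpotent quotient. Gongopadhyay and Mondal proved that the ergodic conformal densities of $\Gamma_0$ are exactly the conformal densities of $\Gamma$ twisted by characters of $\Gamma/\Gamma_0$. We give a short proof of their full theorem. We treat twisted densities as eigenvectors of a linear action on measures. One estimate on word spheres reduces the classification to convexity, and a variance computation gives uniqueness and ergodicity together.

## 1. Introduction

### The theorem

Let $G=\mathrm{SL}(d,\mathbb R)$, let $X=G/\mathrm{SO}(d)$ with base point $o$, and let $\mathcal F$ be the variety of full flags in $\mathbb R^d$. The Cartan projection $\kappa(g)=(\kappa_1(g),\dots,\kappa_d(g))$ lists the logarithms of the singular values of $g$ in decreasing order.

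Let $\Gamma<G$ have word length $|\cdot|$ with respect to a finite symmetric generating set. Assume that $\Gamma$ is *Borel–Anosov*: for some $C>0$,
$$\kappa_i(g)-\kappa_{i+1}(g)\ge C^{-1}|g|-C\qquad(g\in\Gamma,\ 1\le i<d).\tag{1}$$
Assume also that $\Gamma$ is non-elementary, that is, not virtually cyclic. This holds if $\Gamma$ is Zariski dense. Let $\Lambda\subset\mathcal F$ be its limit set.

Fix a linear form $\varphi$ that is positive on the nonzero vectors of the limit cone, the asymptotic cone of $\kappa(\Gamma)$. Write $\varphi=\sum_{i<d}p_i\omega_i$, where $\omega_i(a)=a_1+\dots+a_i$. For a flag $\xi$, let $v_i(\xi)$ be a unit vector spanning $\wedge^i\xi_i$. For $g\in G$ put
$$\ell(g)=\varphi(\kappa(g))=\sum_i p_i\log\|\wedge^i g\|,\qquad c(g,\xi)=\sum_i p_i\log\|(\wedge^i g)v_i(\xi)\|.$$
Thus $c$ is $\varphi$ applied to the Iwasawa cocycle, and $c(gh,\xi)=c(g,h\xi)+c(h,\xi)$.

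For $H\le\Gamma$, $\chi\in\operatorname{Hom}(H,\mathbb R)$ and $s>0$, let $\mathcal M_{\varphi,\chi}(s,H)$ be the set of *twisted conformal densities of dimension $s$*. These are the families $(\mu_x)_{x\in X}$ of finite nonzero Borel measures supported on $\Lambda$ such that
$$\mu_{go}=e^{-sc(g^{-1},\cdot)}\mu_o\quad(g\in G),\qquad \gamma_*\mu_x=e^{-\chi(\gamma)}\mu_{\gamma x}\quad(\gamma\in H,\ x\in X).\tag{2}$$
We omit $\chi$ when it is zero. Let $\delta_{\varphi,\chi}(\Gamma)$ be the abscissa of convergence of
$$Q_\chi(t)=\sum_{g\in\Gamma}e^{\chi(g)-t\ell(g)}.$$
By the root test it equals $\limsup_n\frac1n\log\sum_{n-1<\ell(g)\le n}e^{\chi(g)}$, which is the definition used in [GM].

**Theorem.** *Let $\Gamma_0\lhd\Gamma$ with $\Gamma/\Gamma_0$ nilpotent. Identify $\operatorname{Hom}(\Gamma/\Gamma_0,\mathbb R)$ with the characters of $\Gamma$ that vanish on $\Gamma_0$.*

1. *For every $s>0$,*
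$$\{\mu\in\mathcal M_\varphi(s,\Gamma_0):\ \Gamma_0\text{ acts ergodically on }(\mathcal F,\mu_o)\}=\bigcup_{\chi\in\operatorname{Hom}(\Gamma/\Gamma_0,\mathbb R)}\mathcal M_{\varphi,\chi}(s,\Gamma).$$
2. *For each such $\chi$ we have $0<\delta_{\varphi,\chi}(\Gamma)<\infty$. The set $\mathcal M_{\varphi,\chi}(s,\Gamma)$ is a single ray if $s=\delta_{\varphi,\chi}(\Gamma)$, and is empty otherwise.*
3. *Sending $\chi$ to this ray is a bijection from $\operatorname{Hom}(\Gamma/\Gamma_0,\mathbb R)$ onto the ergodic $\varphi$-conformal densities of $\Gamma_0$ modulo scaling. Their dimensions are exactly the numbers $\delta_{\varphi,\chi}(\Gamma)$.*

### Previous work

For convex cocompact groups in pinched negative curvature, with Hölder potentials, the classification is due to Paulin, Pollicott and Schapira [PPS, Theorem 1.10], building on Roblin [R]. For torsion-free Zariski-dense Borel–Anosov groups, the theorem above is the main result of Gongopadhyay and Mondal [GM, Theorem 1.1], who adapt the strategy of [PPS]. Theirs is the only higher-rank proof I know.

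### What is new

The contribution is a simpler proof. It uses no result of [GM] and assumes nothing from Patterson–Sullivan theory. The table compares it with the parts of [GM] on which their Theorem 1.1 depends.

| Task | In [GM] | Here |
|---|---|---|
| Cocycle estimates | Quantitative singular-value estimates and a quoted coarse-additivity theorem | Rank-one limits of matrices (Lemma 1) |
| Comparing densities and finding their dimension | Engulfing and Vitali lemmas; separately, annular counting and Borel–Cantelli | One estimate on word spheres (Proposition 2) |
| Ergodic implies twisted | Induction along the lower central series, using an invariant mean | One central commutator (Proposition 5) |
| Twisted implies unique and ergodic | A sharp mass-domination theorem, then a second induction with twisted densities of intermediate subgroups | One variance identity (Proposition 6) |
| Existence | Patterson's construction with an auxiliary slowly growing function | An unmodified orbit sum (Proposition 7) |

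The ingredients have classical sources. Both proofs use Sullivan's shadow estimate [S], in the uniform form due to Roblin [R]; it is (7) below. Our shadows are the dynamical ones of [Q, BCZZ], and we cover the boundary by the shadows of a sphere as in Coornaert [Co]. Section 4 adapts arguments about positive harmonic functions on abelian and nilpotent groups, going back to Choquet–Deny [CD] and Margulis [M]; see also [LP]. Section 5 combines Patterson's construction [P] with the usual submultiplicativity argument.

### Standard facts used

**(A) The limit map** ([KLP], [BPS], [GGKW, Theorems 1.3 and 5.3]; see [T, Theorem 1.1] for this formulation). The group $\Gamma$ is hyperbolic, and an equivariant homeomorphism identifies $\partial\Gamma$ with $\Lambda$. Distinct points $\xi,\eta\in\Lambda$ are transverse: $v_i(\xi)\wedge v_{d-i}(\eta)\ne0$ for all $i$. If $g_n\to\xi\in\partial\Gamma$ and $g_n=k_ne^{\kappa(g_n)}k_n'$ with $k_n,k_n'\in\mathrm{SO}(d)$, then $k_n\langle e_1,\dots,e_i\rangle\to\xi_i$ for all $i$.

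**(H) Hyperbolic groups** ([BH, III.H], [GH]). The non-elementary hyperbolic group $\Gamma$ contains a free group of rank two and has no finite orbit in $\Lambda$. Each element of infinite order fixes exactly two points of $\Lambda$. Every point of $\Lambda$ is the endpoint of a geodesic ray from the identity $\mathrm{id}$.

The group acts by homeomorphisms on the compact metrizable space $\overline\Gamma=\Gamma\cup\Lambda$, in which $\Gamma$ is a dense set of isolated points. Fix a compatible metric $\rho\le1$. For geodesic segments and rays in the Cayley graph:

- **(H1)** There is $\varepsilon_0>0$ such that the endpoints of any nonconstant geodesic through $\mathrm{id}$ are at $\rho$-distance greater than $\varepsilon_0$.
- **(H2)** For each $\varepsilon>0$ there is $R$ such that any geodesic whose endpoints are at $\rho$-distance greater than $\varepsilon$ passes within word distance $R$ of $\mathrm{id}$.

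These two statements follow by compactness from the definition of the topology, because the distance from $\mathrm{id}$ to a geodesic equals the Gromov product of its endpoints up to a bounded error.

**(C) Choquet's theorem** [Ph, §3]. Every point of a metrizable compact convex subset of a locally convex space is the barycenter of a probability measure carried by the extreme points.

## 2. The cocycle and the linear action

There is $A\ge1$ such that
$$A^{-1}|g|-A\le\ell(g)\le A|g|\qquad(g\in\Gamma).\tag{3}$$
The upper bound holds because each $\log\|\wedge^ig\|$ is nonnegative and subadditive. For the lower bound, $\|\kappa(g)\|$ grows at least linearly by (1). Moreover $\liminf_{|g|\to\infty}\ell(g)/\|\kappa(g)\|>0$, since every limit of $\kappa(g)/\|\kappa(g)\|$ is a unit vector in the limit cone.

Extend $c$ to a cocycle on $\Gamma\times\overline\Gamma$ by setting $c(g,h)=\ell(gh)-\ell(h)$ for $h\in\Gamma$.

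**Lemma 1.**

(a) *For each $g\in\Gamma$, the function $c(g,\cdot)$ is continuous on $\overline\Gamma$.*

(b) *For each $\varepsilon>0$ there is $D$ such that $|c(g,x)-\ell(g)|\le D$ for all $g\in\Gamma$ and $x\in\overline\Gamma$ with $\rho(g^{-1},x)>\varepsilon$.*

*Proof.* By linearity we may take $\varphi=\omega_i$. Put $\hat g=\wedge^ig/\|\wedge^ig\|$ and identify $\wedge^d\mathbb R^d$ with $\mathbb R$. If $g=ke^{\kappa(g)}k'$, then $\hat g$ is within $e^{\kappa_{i+1}(g)-\kappa_i(g)}$ of the operator
$$w\longmapsto\big(w\wedge k'^{-1}(e_{i+1}\wedge\dots\wedge e_d)\big)\;k(e_1\wedge\dots\wedge e_i).$$
Suppose $g_n\to\xi\in\Lambda$ and $g_n^{-1}\to\eta\in\Lambda$. By (1), and by (A) applied to both sequences, we have up to signs
$$\hat g_n\longrightarrow\big[\,w\mapsto(w\wedge v_{d-i}(\eta))\,v_i(\xi)\,\big].\tag{4}$$

(a) If $h_n\in\Gamma$ tends to $\xi\in\Lambda$, then by (4) every accumulation point of $\hat h_n$ is an operator of norm one with image $\mathbb Rv_i(\xi)$. Hence
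$$e^{c(g,h_n)}=\|(\wedge^ig)\hat h_n\|\longrightarrow\|(\wedge^ig)v_i(\xi)\|=e^{c(g,\xi)}.$$
The restriction of $c(g,\cdot)$ to $\Lambda$ is clearly continuous, so (a) follows.

(b) By (a) and density it suffices to treat $x=h\in\Gamma$. Then $e^{c(g,h)-\ell(g)}=\|\hat g\hat h\|\le1$. Suppose that $\|\hat g_n\hat h_n\|\to0$ while $\rho(g_n^{-1},h_n)>\varepsilon$. These operators are invertible and of norm one, so neither $(g_n)$ nor $(h_n)$ has a constant subsequence. We may therefore assume that the four sequences $g_n^{\pm1},h_n^{\pm1}$ converge to points of $\Lambda$, with $g_n^{-1}\to\eta$ and $h_n\to\xi\neq\eta$. By (4), $\|\hat g_n\hat h_n\|\to|v_i(\xi)\wedge v_{d-i}(\eta)|$. This is nonzero by transversality, a contradiction. ∎

For $s>0$, define a linear, weak-$*$ continuous action of $\Gamma$ on finite measures on $\overline\Gamma$ by
$$T_g\mu=T^s_g\mu=g_*\big(e^{-sc(g,\cdot)}\mu\big).$$
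The cocycle identity gives $T_gT_h=T_{gh}$. Call a nonzero positive measure $\mu$ a *$\chi$-eigenmeasure* if $T_g\mu=e^{-\chi(g)}\mu$ for all $g\in\Gamma$.

Any measure $\mu_o$ on $\Lambda$ extends uniquely to a family satisfying the first condition in (2). For this family the cocycle identity gives
$$\gamma_*\mu_{go}=e^{-sc((\gamma g)^{-1},\cdot)}\,T_\gamma\mu_o.$$
So the second condition in (2) says exactly that $T_\gamma\mu_o=e^{-\chi(\gamma)}\mu_o$ for $\gamma\in H$. We may thus identify

- $\mathcal M_\varphi(s,\Gamma_0)$ with the nonzero measures on $\Lambda$ fixed by all $T_\gamma$, $\gamma\in\Gamma_0$;
- $\mathcal M_{\varphi,\chi}(s,\Gamma)$ with the $\chi$-eigenmeasures on $\Lambda$.

## 3. The sphere estimate

In this section and the next, fix $s>0$. Let $\mathcal C$ be the cone of finite positive measures on $\Lambda$ fixed by all $T_\gamma$ with $\gamma\in\Gamma_0$. Since $\Gamma_0$ is normal, every $T_g$ preserves $\mathcal C$. The probability measures in $\mathcal C$ form a metrizable compact convex set $P$. We assume $P\ne\varnothing$, since otherwise there is nothing to prove in these two sections. "Ergodic" always refers to $\Gamma_0$.

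Write $\|\mu\|$ for total mass, and define
$$m_\mu(g)=\|T_{g^{-1}}\mu\|=\int e^{-sc(g^{-1},\cdot)}\,d\mu\qquad(g\in\Gamma).$$
For a $\chi$-eigenmeasure, $m_\mu=\|\mu\|e^\chi$. The notation $\asymp$ means equality up to a multiplicative factor bounded above and below by positive constants independent of $\mu$, $g$, $f$ and $n$.

**Proposition 2.** *For every continuous $f:\overline\Gamma\to(0,\infty)$, all $n\ge n_0(f)$ and all $\mu\in\mathcal C$,*
$$\int f\,d\mu\ \asymp\ \sum_{|g|=n}f(g)\,e^{-s\ell(g)}\,m_\mu(g).\tag{5}$$

*Proof.* A free group of rank two does not embed in $\Gamma/\Gamma_0$, so $\Gamma_0$ contains an element of infinite order. The fixed set of $\Gamma_0$ in $\Lambda$ is therefore finite. It is also $\Gamma$-invariant, hence empty. Consequently $P$ contains no Dirac mass.

The continuous function $(x,\nu)\mapsto\int\rho(x,\xi)\,d\nu(\xi)$ is thus positive on the compact set $\overline\Gamma\times P$. Choose $\varepsilon\in(0,\varepsilon_0]$ such that it is at least $2\varepsilon$, and put
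$$V_g=\{\xi\in\Lambda:\rho(g^{-1},\xi)>\varepsilon\}.$$
Since $\rho\le1$,
$$\varepsilon\|\nu\|\le\nu(V_g)\le\|\nu\|\qquad(\nu\in\mathcal C,\ g\in\Gamma).\tag{6}$$
Apply (6) to $\nu=T_{g^{-1}}\mu$. As $\mu=T_g\nu$, Lemma 1(b) gives
$$\mu(gV_g)=\int_{V_g}e^{-sc(g,\cdot)}\,d\nu\ \asymp\ e^{-s\ell(g)}m_\mu(g).\tag{7}$$

Now let $\xi\in\Lambda$, and let $r_0=\mathrm{id},r_1,r_2,\dots$ be a geodesic ray to $\xi$. Translating the ray by $r_n^{-1}$ and using (H1) shows that $\xi\in r_nV_{r_n}$.

Conversely, suppose $\xi\in gV_g$ with $|g|=n$. Translating by $g^{-1}$ and using (H2) shows that the ray passes within $R=R(\varepsilon)$ of $g$. Hence $g$ is within $2R$ of $r_n$. So the sets $gV_g$ with $|g|=n$ cover $\Lambda$, with multiplicity at most the cardinality of a word ball of radius $2R$.

For such $g$ and $\xi$, the geodesics $[g,r_n]$ and $[r_n,\xi)$ stay at distance at least $n-2R$ from $\mathrm{id}$. By (H2), $\rho(g,\xi)\to0$ uniformly as $n\to\infty$. For large $n$ we therefore have $\frac12f(g)\le f\le2f(g)$ on $gV_g$, and so
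$$\int f\,d\mu\ \asymp\ \sum_{|g|=n}\int_{gV_g}f\,d\mu\ \asymp\ \sum_{|g|=n}f(g)\,\mu(gV_g).$$
Substituting (7) proves (5). ∎

**Corollary 3.** *If $\mu\in P$ is ergodic, $\nu\in\mathcal C$, and $m_\nu/m_\mu$ is bounded, then $\nu=\|\nu\|\mu$.*

*Proof.* By (5), there is a constant $B$ with $\int f\,d\nu\le B\int f\,d\mu$ for every positive continuous $f$. So $\nu=u\mu$ for a bounded function $u$. For $\gamma\in\Gamma_0$ we have $u\mu=T_\gamma(u\mu)=(u\circ\gamma^{-1})\mu$. By ergodicity, $u$ is constant almost everywhere. ∎

**Corollary 4.** *If $\mathcal C$ contains a $\chi$-eigenmeasure, then $s=\delta_{\varphi,\chi}(\Gamma)$.*

*Proof.* Taking $f=1$ in (5) gives $\sum_{|g|=n}e^{\chi(g)-s\ell(g)}\asymp1$ for large $n$. Thus $Q_\chi(s)=\infty$, and by (3), $Q_\chi(t)<\infty$ for every $t>s$. ∎

## 4. Ergodic measures and eigenmeasures coincide

Every extreme point of $P$ is ergodic. Indeed, if $E$ is $\Gamma_0$-invariant and $0<\mu(E)<1$, then $\mu$ is a proper convex combination of its normalized restrictions to $E$ and $\Lambda\smallsetminus E$, and both lie in $P$. By (C), every $\mu\in P$ can therefore be written as
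$$\mu=\int_P\nu\,d\pi(\nu),\tag{8}$$
where $\pi$ is a probability measure and $\pi$-almost every $\nu$ is ergodic.

**Proposition 5.** *Every ergodic $\mu\in P$ is a $\chi$-eigenmeasure for some $\chi\in\operatorname{Hom}(\Gamma/\Gamma_0,\mathbb R)$.*

*Proof.* Let $N=\{T_g|_{\mathcal C}:g\in\Gamma\}$. This group of transformations of $\mathcal C$ is a quotient of $\Gamma/\Gamma_0$, so it is nilpotent. Each function $c(g,\cdot)$ is bounded, so for each $a\in N$ there is $L_a$ with $\|a\nu\|\le L_a\|\nu\|$ for all $\nu\in\mathcal C$.

Let $z\in N$ be central and let $\mu\in P$ be ergodic. Then
$$m_{z\mu}(g)=\|T_{g^{-1}}z\mu\|=\|zT_{g^{-1}}\mu\|\le L_z\,m_\mu(g).$$
Corollary 3 gives
$$z\mu=\lambda\mu\quad\text{for some }\lambda>0.\tag{9}$$

Suppose $N$ is not abelian. The last nontrivial term of its lower central series then contains a central commutator $z=[a,b]\ne1$. Since $z$ is central, $[a^{\pm n},b^n]=z^{\pm n^2}$. Let $L$ be the largest of $L_{a^{\pm1}},L_{b^{\pm1}}$. For any ergodic $\mu\in P$, the eigenvalue in (9) satisfies
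$$\lambda^{\pm n^2}=\big\|[a^{\pm n},b^n]\mu\big\|\le L^{4n}\qquad(n\ge1).$$
Hence $\lambda=1$. So $z$ fixes every ergodic element of $P$, and by (8) it fixes all of $\mathcal C$. This contradicts $z\neq1$.

Thus $N$ is abelian, and (9) applies to every $T_g$. Writing the eigenvalue as $e^{-\chi(g)}$ defines a character $\chi$ that vanishes on $\Gamma_0$. ∎

**Proposition 6.** *If $\mu\in P$ is a $\chi$-eigenmeasure, then it is ergodic and is the only $\chi$-eigenmeasure in $P$.*

*Proof.* Write $\mu$ as in (8), so that $\int m_\nu(g)\,d\pi(\nu)=e^{\chi(g)}$ for every $g$. By Proposition 5, $m_\nu(g)^2=m_\nu(g^2)$ for $\pi$-almost every $\nu$. Therefore
$$\int\big(m_\nu(g)-e^{\chi(g)}\big)^2\,d\pi(\nu)=e^{\chi(g^2)}-e^{2\chi(g)}=0.$$
Since $\Gamma$ is countable, some ergodic $\nu\in P$ has $m_\nu=e^\chi$. By Corollary 3, every $\chi$-eigenmeasure in $P$ equals this $\nu$. ∎

## 5. Existence

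**Proposition 7.** *Let $\chi\in\operatorname{Hom}(\Gamma,\mathbb R)$ and $\delta=\delta_{\varphi,\chi}(\Gamma)$. Then $0<\delta<\infty$, and the action $T^\delta$ has a $\chi$-eigenmeasure on $\Lambda$.*

*Proof.* Put $Z_n(t)=\sum_{|g|=n}e^{\chi(g)-t\ell(g)}$ for $t>0$. Since $|\chi(g)|=O(|g|)$, (3) shows that $Q_\chi(t)=\sum_nZ_n(t)$ converges for large $t$. Pairing $g$ with $g^{-1}$ gives
$$Z_n(t)\ge e^{-tAn}\sum_{|g|=n}\cosh\chi(g)\ge e^{-tAn}\,\#\{g:|g|=n\}.$$
As $\Gamma$ has exponential growth, $Q_\chi(t)$ diverges for small $t>0$. Thus $0<\delta<\infty$.

We next show that $Q_\chi(\delta)=\infty$. For $k,n\ge1$, each element of length $k+n$ is a product $gh$ with $|g|=k$ and $|h|=n$. Then $\mathrm{id}$ lies on a geodesic from $g^{-1}$ to $h$. By (H1) and Lemma 1(b), $\ell(gh)\ge\ell(g)+\ell(h)-D$ for a fixed $D$. So $W_n(t)=e^{tD}Z_n(t)$ satisfies
$$W_{k+n}(t)\le W_k(t)W_n(t).$$
If $Q_\chi(\delta)$ were finite, we would have $W_n(\delta)<1$ for some $n\ge1$. By continuity, $W_n(t)<1$ for some $t\in(0,\delta)$. Submultiplicativity would then give $Q_\chi(t)<\infty$, contradicting the definition of $\delta$.

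Let $\Delta_g$ be the Dirac mass at $g$. For $t>\delta$, consider the probability measure on $\overline\Gamma$
$$\mu_t=\frac1{Q_\chi(t)}\sum_{g\in\Gamma}e^{\chi(g)-t\ell(g)}\Delta_g=\frac1{Q_\chi(t)}\sum_{g\in\Gamma}e^{\chi(g)}\,T^t_g\Delta_{\mathrm{id}}.$$
Reindexing the second sum gives $T^t_h\mu_t=e^{-\chi(h)}\mu_t$ for every $h\in\Gamma$.

Let $\mu$ be a weak-$*$ limit of $\mu_t$ along a sequence $t\downarrow\delta$. By Lemma 1(a), the functions $e^{-tc(h,\cdot)}$ are continuous and converge uniformly to $e^{-\delta c(h,\cdot)}$. Hence $T^\delta_h\mu=e^{-\chi(h)}\mu$. Finally, $Q_\chi(t)\to\infty$ by Fatou's lemma, and the points of $\Gamma$ are isolated. So $\mu(\Gamma)=0$, and $\mu$ is a probability measure on $\Lambda$. ∎

## 6. Proof of the theorem

Use the identifications at the end of Section 2. If $\chi$ vanishes on $\Gamma_0$, then every $\chi$-eigenmeasure on $\Lambda$ belongs to $\mathcal C$. Propositions 5 and 6 therefore give the two inclusions in part 1.

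In part 2, Proposition 7 gives the bounds on $\delta_{\varphi,\chi}(\Gamma)$ and existence in that dimension. Proposition 6 gives uniqueness up to scaling, and Corollary 4 excludes every other dimension.

By parts 1 and 2, the map in part 3 is well defined and surjective, and the dimensions are as stated. It is injective because a twisted density determines its character:
$$\chi(g)=\log\frac{\|\mu_{go}\|}{\|\mu_o\|}.\qquad∎$$

**Remark.** Neither Zariski density nor torsion-freeness was used. Moreover, Lemma 1 treats each pair of indices $i,d-i$ separately. The same proof therefore works on partial flag varieties: it suffices to assume (1) for $i$ in a nonempty set $I$ invariant under $i\mapsto d-i$, with $p_i=0$ for $i\notin I$.
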